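# A short proof of global existence for compressible viscoelastic flows without structure conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhu proved that the three-dimensional compressible Hookean viscoelastic system has a unique global solution for data close to equilibrium in $\dot H^{-1}\cap H^2$, with no compatibility conditions on the density or the deformation tensor. We give a short, self-contained proof. In Lagrangian coordinates the solution is obtained for all times at once from the implicit function theorem, using one product inequality and one estimate for a $2\times2$ linear ODE. The proof also gives the uniform low-frequency bound on the deformation tensor that Zhu asked for.

## 1. Introduction

On $[0,\infty)\times\mathbb R^3$ consider
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\[2pt]
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=\operatorname{div}\sigma(\nabla u)+\operatorname{div}\dfrac{FF^T}{\det F},\\[4pt]
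F_t+u\cdot\nabla F=\nabla u\,F,
\end{cases}\tag{1}
$$
with initial data $(\rho_0,u_0,F_0)$. Here $(\nabla u)_{ij}=\partial_ju_i$, the divergence of a matrix is taken row by row, and
$$\sigma(W)=\mu(W+W^T)+\lambda(\operatorname{tr}W)I.$$
The pressure $P$ is smooth on $(0,\infty)$, and we normalize $P(1)=0$. We assume
$$\mu>0,\qquad 2\mu+\lambda>0,\qquad 1+P'(1)>0.$$
This includes Zhu's hypotheses $\mu>0$, $2\mu+3\lambda>0$, $P'>0$.

For $k=1,2$ let $X_k=\dot H^{-1}\cap H^k$, with norm $\|w\|_{X_k}=\||\nabla|^{-1}w\|_{H^{k+1}}$. A *solution on* $[0,T]$ is a distributional solution of (1) such that
$$
(\rho-1,u,F-I)\in L^\infty(0,T;H^2),\quad u\in L^2(0,T;H^3),\quad \inf\rho>0,\quad\inf\det F>0. \tag{2}
$$
The equations then give $(\rho_t,u_t,F_t)\in L^2(0,T;H^1)$, and they hold almost everywhere.

**Theorem.** *There are $\varepsilon_0,C>0$ such that, if*
$$\|(\rho_0-1,u_0,F_0-I)\|_{X_2}\le\varepsilon\le\varepsilon_0,$$
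*then (1) has a global solution, unique in the class (2) for every $T$. It satisfies $(\rho-1,u,F-I)\in C([0,\infty);H^2)$ and*
$$
\sup_{t\ge0}\|(\rho-1,u,F-I)(t)\|_{X_2}^2+\int_0^\infty(1+t)^2\|\nabla^2u\|_{H^1}^2\,dt\le C\varepsilon^2. \tag{3}
$$
*If the initial perturbation also belongs to $H^4$, with a norm of any size, then every term of (1) is continuous and (1) holds pointwise.*

### Previous results

Hu and Wang [2] and Qian and Zhang [3] obtained global small solutions under the conditions $\rho_0\det F_0=1$ and $\operatorname{div}(\rho_0F_0^T)=0$, together with a curl identity for $F_0$.

Zhu [1, Theorem 1.1] removed all three conditions. Under the smallness hypothesis above, she obtained a unique global solution with
$$
\sup_{t\ge0}\Big(\big\||\nabla|^{s_0}(\rho-1,F-I)\big\|_{H^{2-s_0}}^2+\|u\|_{X_2}^2\Big)+\int_0^\infty(1+t)^2\|\nabla^2u\|_{H^1}^2\,dt\le\varepsilon, \tag{4}
$$
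where $0<s_0<1/2$. These $H^2$ solutions are called classical in [1]; Section 6 discusses the pointwise meaning of that word. Her proof introduces an effective flux and couples four energy functionals. It estimates seventeen groups of terms and, separately, the transport equations. It then invokes local existence and continuation.

Pan, Xu and Zhu [4] proved global existence for the larger class of data that are small in critical Besov spaces. Zhai and Chen [5] did the same for the related undamped Oldroyd-B model, and noted that their argument extends to the viscoelastic system. Both use Littlewood–Paley theory, commutator estimates and effective velocities, and neither existence theorem includes (4). As reported by Ai, Bei and Wang [6], Huang, Liu and Zhu recently replaced the $\dot H^{-1}$ hypothesis by an $L^1$ hypothesis, using spectral decay estimates. The paper [6] adapts that method to inhomogeneous incompressible flows.

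### What is new

The main contribution is the proof. It needs no local existence theory, continuation argument, commutator estimate or dyadic decomposition. The construction and the bound (3) involve no nonlinear energy estimate. The outside tools are Sobolev's inequalities, Plancherel's theorem, the implicit function theorem and, for uniqueness, Gronwall's lemma.

The difficulty in this problem is that the elastic stress need not decay. In Lagrangian coordinates, however, the stress is an explicit function of the data and the displacement gradient. We write its nonlinear part as its initial value plus the integral of its time derivative. Every nonlinear term is then a small bounded coefficient times a derivative of the velocity, and one product inequality handles them all.

The conclusion is also stronger than Zhu's. By Plancherel's theorem, $\||\nabla|^sw\|_{H^{2-s}}\le\|w\|_{X_2}$ for $-1\le s\le2$. So for small $\varepsilon$, (3) implies (4) for every $s_0\in[-1,2]$. In particular the low frequencies of $F-I$ are uniformly bounded, which answers a question in [1, Remark 1.2].

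The uniqueness statement covers Zhu's solutions. If (4) holds, the transport equations give $(\rho_t,F_t)\in L^\infty_tL^2$, and (2) follows for every finite $T$.

**Borrowed ideas.** Solving viscous flow equations by a fixed point in Lagrangian coordinates is a well-established method; see Danchin and Mucha [7], Danchin [8], and Danchin and Tolksdorf [9]. These coordinates are used for viscoelastic fluids in [10, 11], where $F$ is the gradient of the flow map. The variable $w$ in Lemma 3 is an analogue of Zhu's effective flux, and the cross term there is the usual Kawashima correction [12]. The translation argument in Section 6 follows an idea of Ebin and Marsden [13]. No result from these papers is used.

## 2. Products and compositions

Write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm. For $k=1,2$ let
$$Y_k=\{w\in L^6:\nabla w\in H^{k-1}\},\qquad\|w\|_{Y_k}=\|\nabla w\|_{H^{k-1}}.$$
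Sobolev's inequalities give $\|w\|_6\lesssim\|w\|_{Y_1}$, $\|w\|_\infty\lesssim\|w\|_{Y_2}$ and $L^{6/5}\subset\dot H^{-1}$. We have $X_k\subset H^k\subset Y_k$, and by Plancherel's theorem
$$
\|w\|_{X_k}\approx\|w\|_{\dot H^{-1}}+\|\nabla^kw\|_2,\qquad
\|\nabla w\|_{X_2}=\|w\|_{H^3},\qquad
\|\operatorname{div}w\|_{X_1}\le\|w\|_{X_2}.
$$

**Lemma 1.** *For $k=1,2$, we have $\|aw\|_{X_k}\lesssim\|a\|_{X_2}\|w\|_{Y_k}$.*

*Proof.* Write $a=\operatorname{div}b$ with $b=\nabla\Delta^{-1}a$, so that $\|b\|_{H^3}=\|a\|_{X_2}$. Since $aw=\operatorname{div}(bw)-b\cdot\nabla w$,
$$\|aw\|_{\dot H^{-1}}\lesssim\|bw\|_2+\|b\cdot\nabla w\|_{6/5}\lesssim\|b\|_3\|\nabla w\|_2.$$
Also,
$$
\begin{aligned}
\|\nabla(aw)\|_2&\le\|\nabla a\|_3\|w\|_6+\|a\|_\infty\|\nabla w\|_2,\\
\|\nabla^2(aw)\|_2&\le\|\nabla^2a\|_2\|w\|_\infty+2\|\nabla a\|_3\|\nabla w\|_6+\|a\|_\infty\|\nabla^2w\|_2.
\end{aligned}
$$
Sobolev's inequalities finish the proof. ∎

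In particular, multiplication is a bounded bilinear operation on $X_2$ and on
$$\mathcal X=C_b([0,\infty);X_2).$$
We regard $X_2$ as the subspace of time-independent elements of $\mathcal X$.

**Lemma 2.** *Let $\Phi$ be smooth near $0\in\mathbb R^n$, with $\Phi(0)=0$. Then $a\mapsto\Phi(a)$ is a Lipschitz and $C^\infty$ map from a ball about $0$ in $\mathcal X$ into $\mathcal X$.*

*Proof.* Choose the ball so small that its elements take values in a fixed closed ball $B\subset\mathbb R^n$ near which $\Phi$ is smooth. For any $\Psi$ smooth near $B$, at each time,
$$\|\Psi(a)-\Psi(0)\|_{Y_2}\lesssim\|\nabla a\|_{H^1}+\|\nabla a\|_4^2\lesssim1.$$
By Lemma 1, multiplication by $\Psi(a)$ is therefore bounded on $X_2$, uniformly in $a$. For $a$ and $a+b$ in the ball, Taylor's formula with integral remainder gives
$$
\|\Phi(a+b)-\Phi(a)\|_{X_2}\lesssim\|b\|_{X_2},\qquad
\|\Phi(a+b)-\Phi(a)-\Phi'(a)b\|_{X_2}\lesssim\|b\|_{X_2}^2.
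$$
The first inequality shows that the map takes values in $\mathcal X$ and is Lipschitz. The second shows that it is differentiable, with derivative given by multiplication by $\Phi'(0)+(\Phi'-\Phi'(0))(a)$. The function $\Phi'-\Phi'(0)$ satisfies the same hypotheses as $\Phi$ on the same ball, so smoothness follows by induction. ∎

## 3. The linear estimate

Put
$$L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div},\qquad M=\Delta+P'(1)\nabla\operatorname{div}.$$
For a Banach space $B$, let $L^2_*B$ be the space with norm $\|(1+t)f\|_{L^2(0,\infty;B)}$. Let $\mathcal E$ be the Banach space of vector fields $\eta$ with $\eta(0)=0$ and
$$
\eta\in C_b([0,\infty);H^3),\qquad\eta_t\in\mathcal X,\qquad\nabla\eta_t\in L^2_*Y_2,\qquad\eta_{tt}\in L^2_*Y_1,
$$
normed by the sum of these four norms. Note that $\|\nabla\eta\|_{\mathcal X}\le\|\eta\|_{\mathcal E}$.

**Lemma 3.** *There is a bounded linear operator*
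$$\mathcal R:X_2\times X_2\times L^2_*X_1\times L^2_*X_2\to\mathcal E,$$
*commuting with spatial translations, such that $\eta=\mathcal R(u_0,h_0,f,g)$ solves*
$$
\eta_{tt}-L\eta_t-M\eta=f+\operatorname{div}h,\qquad h(t)=h_0+\int_0^tg,\qquad\eta_t(0)=u_0. \tag{5}
$$

*Proof.* **Reduction to an ODE.** Take the Fourier transform in space. For almost every $\xi$, (5) is a linear ODE, and we define $\hat\eta(\cdot,\xi)$ to be its solution with $\hat\eta(0,\xi)=0$. Set
$$r=|\xi|,\qquad\langle r\rangle=(1+r^2)^{1/2},\qquad\theta=r/\langle r\rangle\le\min(1,r).$$
All constants below are independent of $\xi$.

Let $\Pi$ be the orthogonal projection onto either the line through $\xi$ or the plane $\xi^\perp$. Then $z=\Pi\hat\eta$ satisfies
$$z''+\alpha r^2z'+\beta r^2z=p+rq,\qquad p=\Pi\hat f,\qquad q=i\Pi\hat h\,\xi/r,$$
with $(\alpha,\beta)=(2\mu+\lambda,\,1+P'(1))$ or $(\mu,1)$, respectively. In both cases $\alpha,\beta>0$. The variables $v=z'$ and $w=\beta rz-q$ satisfy
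$$v'=-\alpha r^2v-rw+p,\qquad w'=\beta rv-q'. \tag{6}$$
Only $q'$ appears as a source in (6), so $h$ itself need not decay.

**A Lyapunov function.** For a small constant $\delta>0$, define
$$
E=\beta|v|^2+|w|^2+\frac{2\delta r}{\langle r\rangle^2}\operatorname{Re}(v\cdot\bar w),\qquad
D=\big(\langle r\rangle^2|v|^2+|w|^2\big)^{1/2},\qquad
\varphi=\frac{|p|}{\langle r\rangle}+|q'|.
$$
Then $E\approx|v|^2+|w|^2$ and $\theta^2D^2=r^2|v|^2+\theta^2|w|^2$. Hence
$$E\lesssim D^2,\qquad D\lesssim E^{1/2}+\theta D. \tag{7}$$
By (6),
$$\tfrac12E'\le-\alpha\beta r^2|v|^2+\delta\theta^2\big(\beta|v|^2-|w|^2+\alpha r|v||w|\big)+C\varphi D.$$
Use $\alpha r|v||w|\le\frac12|w|^2+\frac12\alpha^2r^2|v|^2$ and $\theta\le\min(1,r)$, and fix $\delta$ small. For some $c>0$ we obtain
$$E'+c\,\theta^2D^2\le C\varphi D. \tag{8}$$

**Two integrations.** Let
$$K=|v(0)|+|q(0)|+\|(1+t)\varphi\|_{L^2(0,\infty)}.$$
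Then $E(0)\lesssim K^2$, and both the $L^1$ and the $L^2$ norm of $\varphi$ are at most $K$. For $T<\infty$ put
$$N_0=\sup_{[0,T]}E^{1/2}+\|\theta D\|_{L^2(0,T)},\qquad N_1=\|(1+t)\theta^3D\|_{L^2(0,T)}.$$
Integrating (8) and using (7) gives $N_0^2\lesssim K^2+KN_0$. Thus $N_0\lesssim K$. Multiplying (8) by $\theta^4(1+t)^2$ and integrating gives
$$
N_1^2\lesssim K^2+\int_0^T\theta^4(1+t)D^2\,dt+\int_0^T\theta^4(1+t)^2\varphi D\,dt\le K^2+N_0N_1+KN_1.
$$
Thus $N_1\lesssim K$ as well. Let $T\to\infty$.

**Integration in $\xi$.** Let $\omega=\langle r\rangle^3/r$, the Fourier weight of $X_2$. Then $\omega\theta^3=r^2$ and $r\langle r\rangle\le\omega$. From the definition of $w$ and from (6),
$$
\beta r|z|\le|w|+|q(0)|+\|\varphi\|_{L^1}\lesssim K,\qquad
r^2\langle r\rangle|v|+r|v'|\lesssim r^2D+r|p|\le\omega(\theta^3D+\varphi).
$$
Consequently,
$$
\sup_{t\ge0}\big(\langle r\rangle^3|z|+\omega|z'|\big)+\big\|(1+t)\big(r^2\langle r\rangle|z'|+r|z''|\big)\big\|_{L^2_t}\lesssim\omega K. \tag{9}
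$$
The four weights on the left are those of the four norms defining $\mathcal E$. Since $\omega/\langle r\rangle$ is the Fourier weight of $X_1$,
$$\|\omega K\|_{L^2_\xi}\lesssim\|u_0\|_{X_2}+\|h_0\|_{X_2}+\|f\|_{L^2_*X_1}+\|g\|_{L^2_*X_2}.$$
Square (9), integrate in $\xi$ and add the two projections to get the required bound. The supremum in (9) is taken before integration in $\xi$, so dominated convergence gives the time continuity of $\eta$ in $H^3$ and of $\eta_t$ in $X_2$. Linearity and translation invariance are clear from the construction. ∎

## 4. Existence and the bound (3)

### 4.1. Solving for the displacement

We seek the particle paths in the form $\chi(t,y)=y+\eta(t,y)$. Write $a=(\rho_0-1,F_0-I)$. For a small matrix $Z$, put
$$A=I+Z,\qquad J=\det A,\qquad\operatorname{cof}A=JA^{-T},$$
and define
$$
V(Z)W=\sigma(WA^{-1})\operatorname{cof}A,\qquad
S(a,Z)=A\,\frac{F_0F_0^T}{\det F_0}-P\Big(\frac{\rho_0}{J}\Big)\operatorname{cof}A-I.
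$$
As we verify in §4.2, the Lagrangian form of (1) is
$$
\rho_0\eta_{tt}=\operatorname{div}\big(V(\nabla\eta)\nabla\eta_t+S(a,\nabla\eta)\big),\qquad\eta(0)=0,\quad\eta_t(0)=u_0. \tag{10}
$$
The functions $V$ and $S$ are smooth in the finitely many variables $(a,Z)$ near $0$, and
$$S(0,0)=0,\qquad V(0)W=\sigma(W),\qquad\partial_ZS(0,0)W=W+P'(1)(\operatorname{tr}W)I.$$
Thus $\operatorname{div}(V(0)\nabla\eta_t)=L\eta_t$ and $\operatorname{div}(\partial_ZS(0,0)\nabla\eta)=M\eta$.

Take $h=S(a,\nabla\eta)-\partial_ZS(0,0)\nabla\eta$. For small $a\in X_2$ and $\eta\in\mathcal E$, the chain rule in $t$ shows that (10) is exactly (5) with
$$
\begin{aligned}
h_0(a)&=S(a,0),\\
f(a,\eta)&=-[\rho_0-1]\,\eta_{tt}+\operatorname{div}\big([V(\nabla\eta)-V(0)]\,\nabla\eta_t\big),\\
g(a,\eta)&=[\partial_ZS(a,\nabla\eta)-\partial_ZS(0,0)]\,\nabla\eta_t.
\end{aligned}
$$
By Lemma 2, $h_0$ is a smooth $X_2$-valued function of $a$. By the same lemma, each square bracket is a smooth $\mathcal X$-valued function of $(a,\eta)\in X_2\times\mathcal E$ that vanishes at the origin.

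Each bracket multiplies either $\eta_{tt}\in L^2_*Y_1$ or $\nabla\eta_t\in L^2_*Y_2$. By Lemma 1, multiplication
$$\mathcal X\times L^2_*Y_k\to L^2_*X_k$$
is bounded and bilinear. Hence $f$ and $g$ are smooth maps into $L^2_*X_1$ and $L^2_*X_2$, respectively, and both vanish to second order at the origin.

Write $d=(a,u_0)$. It follows that
$$\mathcal F(d,\eta)=\eta-\mathcal R\big(u_0,h_0(a),f(a,\eta),g(a,\eta)\big)$$
is a smooth map from a neighbourhood of the origin in $X_2\times\mathcal E$ to $\mathcal E$, with
$$\mathcal F(0,0)=0,\qquad\partial_\eta\mathcal F(0,0)=\mathrm{Id}.$$
By the implicit function theorem, for each $d$ in a small ball of $X_2$ there is exactly one $\eta$ in a fixed small ball of $\mathcal E$ with $\mathcal F(d,\eta)=0$. The map $d\mapsto\eta$ is smooth and sends $0$ to $0$. For small $\varepsilon_0$ we have therefore solved (10) for all $t\ge0$, with
$$\|\eta\|_{\mathcal E}\lesssim\|d\|_{X_2}\le\varepsilon. \tag{11}$$

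### 4.2. Return to Eulerian coordinates

From now on $A=I+\nabla\eta$ and $J=\det A$. By (11), $\nabla\eta$ and $\eta_t$ are bounded and continuous, and $|\nabla\eta|\le1/2$ if $\varepsilon_0$ is small. So $(t,y)\mapsto(t,\chi(t,y))$ is a bi-Lipschitz $C^1$ diffeomorphism of $[0,\infty)\times\mathbb R^3$.

Define $w^\sharp$ by $w^\sharp(t,\chi(t,y))=w(t,y)$, and set
$$\rho=(\rho_0/J)^\sharp,\qquad u=(\eta_t)^\sharp,\qquad F=(AF_0)^\sharp. \tag{12}$$
These functions take the prescribed initial values, and $\rho$ and $\det F$ are uniformly close to $1$.

**The equations.** For locally $H^1$ functions $w$ and matrix fields $G$,
$$
\nabla w^\sharp=(\nabla w\,A^{-1})^\sharp,\qquad
(\partial_t+u\cdot\nabla)w^\sharp=(w_t)^\sharp,\qquad
\operatorname{div}G^\sharp=\big(J^{-1}\operatorname{div}(G\operatorname{cof}A)\big)^\sharp. \tag{13}
$$
The first two identities are the chain rule. The third is an identity at fixed time and follows from the change of variables
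$$\int G^\sharp:\nabla\zeta\,dx=\int(G\operatorname{cof}A):\nabla(\zeta\circ\chi)\,dy,\qquad\zeta\in C_c^\infty.$$

In particular $\nabla u=(A_tA^{-1})^\sharp$. The identities $J_t=J\operatorname{tr}(A_tA^{-1})$ and $(AF_0)_t=(A_tA^{-1})AF_0$ give the first and third equations of (1).

For the second equation, define $G$ by
$$G^\sharp=\sigma(\nabla u)+\frac{FF^T}{\det F}-P(\rho)I.$$
By (12), $G\operatorname{cof}A=V(\nabla\eta)\nabla\eta_t+S(a,\nabla\eta)+I$. So (10) and (13) give
$$\operatorname{div}G^\sharp=(\rho_0\eta_{tt}/J)^\sharp=\rho(u_t+u\cdot\nabla u).$$
Together with the mass equation, this is the momentum equation.

**The bounds.** By (11) and Lemma 2, the functions
$$A^{-1}-I,\qquad J-1,\qquad\rho_0/J-1,\qquad\eta_t,\qquad AF_0-I$$
are $O(\varepsilon)$ in $\mathcal X$. By Lemma 1, $\nabla\eta_t\,A^{-1}$ is $O(\varepsilon)$ in $L^2_*Y_2$. Since $\|\nabla^2u\|_{H^1}=\|\nabla u\|_{Y_2}$, estimate (3) follows once we know that $w\mapsto w^\sharp$ is bounded on $Y_2$ and on $X_2$, uniformly in $t$.

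This map is bounded on every $L^p$ by a change of variables, and on $H^1$ by (13). Using Lemma 1 with $k=1$, we get
$$\|w^\sharp\|_{Y_2}=\|(\nabla w\,A^{-1})^\sharp\|_{H^1}\lesssim\|\nabla w\,A^{-1}\|_{H^1}\lesssim\|w\|_{Y_2}.$$
For the $\dot H^{-1}$ part of the $X_2$ norm, take $\zeta\in C_c^\infty$. Then
$$
\Big|\int w^\sharp\zeta\,dx\Big|=\Big|\int Jw\,(\zeta\circ\chi)\,dy\Big|\le\|Jw\|_{\dot H^{-1}}\|\nabla(\zeta\circ\chi)\|_2\lesssim\|w\|_{X_2}\|\nabla\zeta\|_2.
$$
This proves (3), and hence (2).

Finally, $w\mapsto w^\sharp$ preserves $C([0,T];L^2)$. This is clear for continuous compactly supported $w$, and follows in general by density. By the first identity in (13), the map then preserves $C([0,T];H^1)$ and $C([0,T];H^2)$. This gives the asserted continuity in time.

## 5. Uniqueness

This is the usual $L^2$ argument. Let $(\rho_i,u_i,F_i)$, $i=1,2$, be solutions in the class (2) with the same data, and put $U_i=(\rho_i,F_i)$. The system reads
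$$\partial_tU_i+u_i\cdot\nabla U_i=B(U_i,\nabla u_i),\qquad\rho_i\dot u_i=Lu_i+\operatorname{div}\Sigma(U_i).$$
Here $B$ is bilinear, $\Sigma(\rho,F)=FF^T/\det F-P(\rho)I$, and $\dot u_i=\partial_tu_i+u_i\cdot\nabla u_i$. By (2) and the second equation, $\dot u_i\in L^2(0,T;H^1)$.

The differences $U=U_1-U_2$ and $u=u_1-u_2$ satisfy
$$
\begin{aligned}
U_t+u_1\cdot\nabla U&=-u\cdot\nabla U_2+B(U,\nabla u_1)+B(U_2,\nabla u),\\
\rho_1(u_t+u_1\cdot\nabla u)-Lu&=\operatorname{div}\big(\Sigma(U_1)-\Sigma(U_2)\big)-\rho_1u\cdot\nabla u_2-(\rho_1-\rho_2)\dot u_2.
\end{aligned}
$$
The $U_i$ take values in a compact subset of $\{\rho>0,\ \det F>0\}$, so $|\Sigma(U_1)-\Sigma(U_2)|\lesssim|U|$.

Put $e=\int(|U|^2+\rho_1|u|^2)\,dx$ and $\nu=\min(\mu,2\mu+\lambda)$. Test the two equations with $U$ and $u$, and use the mass equation for $\rho_1$ and $\|u\|_6\lesssim\|\nabla u\|_2$. With constants depending on the two solutions,
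$$
\tfrac12e'+\nu\|\nabla u\|_2^2\le C\big(\|\nabla u_1\|_\infty+\|\nabla u_2\|_\infty\big)e+C\big(1+\|\nabla U_2\|_3+\|\dot u_2\|_3\big)e^{1/2}\|\nabla u\|_2.
$$
The first parenthesis belongs to $L^1(0,T)$ and the second to $L^2(0,T)$. Since $e(0)=0$, Young's inequality and Gronwall's lemma give $e=0$.

This completes the proof of Zhu's theorem, in the stronger form (3).

## 6. Pointwise regularity

It remains to prove the last sentence of the Theorem. Suppose that $d\in H^4$ as well. Then $b\mapsto d(\cdot+b)$ is a $C^2$ map from $\mathbb R^3$ into $X_2$, of constant norm.

The map $\mathcal F$ commutes with translations. By the uniqueness in the implicit function theorem, so does the smooth map $d\mapsto\eta$. Hence $b\mapsto\eta(\cdot,\cdot+b)$ is $C^2$ into $\mathcal E$, and so $\partial_y^\gamma\eta\in\mathcal E$ for $|\gamma|\le2$.

Thus $\nabla\eta,\eta_t\in C_b([0,\infty);H^4)$. Since $H^4\subset C_b^2$, (12) and (13) show that $\rho,u,F$ have continuous spatial derivatives up to order two. Their time derivatives are then continuous by the equations. The Theorem is proved. ∎

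**Remark 1.** Pointwise differentiability does require more than $X_2$ data. By (12), $\rho\det F=(\rho_0\det F_0)^\sharp$. If $F_0=I$ and $\rho_0-1\in X_2\setminus C^1$, then $\rho\det F$ is not $C^1$ at any time. For general $X_2$ data, the word "classical" in [1] must therefore be read in the $H^2$ sense used in that paper's proof.

**Remark 2.** The uniform bound on $F-I$ cannot be improved to decay. Take $\rho_0=1$, $u_0=0$ and $F_0=e^{\Omega}$, where $\Omega\in C_c^\infty$ is small, nonzero and skew-symmetric. Then $F_0F_0^T/\det F_0=I$, so the solution is stationary.
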